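\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\Kb}{\overline{\mathbb K}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\I}{\mathbb I}
\newcommand{\V}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The string topology BV algebra of $BG$ at torsion primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd prime $p$, we determine all compact connected Lie groups $G$ whose Batalin--Vilkovisky algebra $H^{*+\dim G}(LBG;\F_p)$ is isomorphic to $HH^*(H_*(G),H_*(G))$. They are the groups without $p$-torsion and, for $p=3$, the products of a non-trivial such group with copies of $PU(3)$. Over $\F_2$, whenever $H^*(BG)$ is polynomial, we give a closed formula for this BV algebra. Here the isomorphism exists for $G\ne1$ exactly when $G$ has a non-trivial direct factor without $2$-torsion.
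\end{abstract}
\maketitle

\section{Introduction}

The free loop homology of a closed oriented manifold $M$ is a Batalin--Vilkovisky (BV) algebra, by the work of Chas and Sullivan \cite{CS}. Sometimes the Frobenius algebra $H^*(M)$ is enough to compute it. For a simply connected formal manifold and rational coefficients, it is the Hochschild cohomology of $H^*(M)$ \cite{FT}. Modulo $2$, this description already fails for the $2$-sphere \cite{Me}.

The same question arises for a compact connected Lie group $G$ of dimension $d$. Chataur and Menichi \cite{CM} made $\HH^*(LBG)=H^{*+d}(LBG;\F_p)$ into a BV algebra; see \cite{KM} for the signs and \cite{HL,GL} for later developments. Gruher and Westerland \cite{GW} identified their version of the underlying ring with the Hochschild cohomology of the chain algebra $S_*(G)$. One would like to replace this chain algebra by the finite dimensional algebra $H_*(G)$.

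Kuribayashi and Menichi \cite{KM} studied this problem under the hypothesis that $H^*(BG;\F_p)$ is polynomial. They proved that
\[
\HH^*(LBG)\cong HH^*(H_*(G),H_*(G))\tag{$*$}
\]
as BV algebras if $p$ is odd, or if $p=2$ and the operation $Sq_1$ vanishes. In the remaining polynomial cases they obtained $(*)$ for the graded algebras. They also treated two examples with $Sq_1\ne0$. There is no BV isomorphism for $SO(3)$ or $G_2$, and there is an isomorphism of Gerstenhaber algebras for $SO(3)$.

Our main result, Theorem~\ref{main}, decides when $(*)$ holds for \emph{all} compact connected Lie groups at odd primes, and for all groups with polynomial $H^*(BG)$ at the prime $2$.

For $p\geq5$, any $p$-torsion in $G$ rules out $(*)$, even for the graded algebras. For $p=3$ the only exceptions come from direct factors $PU(3)$. The group $PU(3)$ satisfies $(*)$ for the Gerstenhaber algebras but not for the BV algebras. The group $PU(3)\times S^1$ satisfies it for the BV algebras, although the cohomology of its classifying space is not polynomial.

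For $p=2$ and polynomial $H^*(BG)$, we express the BV algebra by one formula in terms of $Sq_1$ (Theorem~\ref{formula}). It shows that $(*)$ always holds for the Gerstenhaber algebras. For $G\neq1$, it holds for the BV algebras exactly when the top Stiefel--Whitney class of the adjoint representation vanishes (Theorem~\ref{two}). Thus it fails for every $SO(n)$ with $n\geq3$ and holds for $SO(n)\times S^1$. We do not settle the case where $p=2$ and $H^*(BG)$ is not polynomial.

Several ingredients come from earlier work. Testing whether $1\in\im\Delta$ is the method of \cite{Me,KM}. The classes $y\,\Delta y+Sq_1y$ used in Section~\ref{sec:formula} occur in the work of B\"okstedt and Ottosen \cite{BO}. Our obstruction at odd primes combines Quillen's stratification \cite{Qu} with Serre's purity argument for rings of invariants \cite{Se}. That $PU(3)$ is exceptional in modular invariant theory is known \cite[Section 12]{AGMV}. Our constructions of BV isomorphisms are modelled on Moser's theorem on volume forms \cite{Mo}.

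The paper is divided as follows.

Section 2: We state the main theorem and collect the tools common to all primes.

Section 3: We prove the closed formula modulo $2$.

Section 4: We deduce the main theorem for $p=2$.

Section 5: For $p$ odd, we show that $(*)$ excludes all torsion except that of $PU(3)$.

Section 6: We prove that $S_*(PU(3);\F_3)$ is formal and finish the case $p$ odd.

Section 7: We prove the module form of the Gruher--Westerland isomorphism used in the earlier sections.

Section 8: This purely algebraic section contains two results on twisted BV operators.

\section{The two BV algebras and the main theorem}

Coefficients are in $\K=\F_p$, with algebraic closure $\Kb$. Let $G$ be a compact connected Lie group of dimension $d$, with Lie algebra $\g$. We say that $G$ has no $p$-torsion if $H^*(G;\Z)$ has none. Results of \cite{KM} are numbered as in the arXiv version of October 2016.

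We identify $LBG$ with the Borel construction of the conjugation action of $G$ on itself. The multiplication $\mu:G\times G\to G$ is an equivariant bundle with fibre $G$. The dual of the loop coproduct is
\[
a\odot b=(-1)^{d(d-|a|)}\mu^!(pr_1^*a\cup pr_2^*b),
\]
where $\mu^!$ is integration along the fibre. Rotation of loops gives an operator $\Delta$ of degree $-1$, and $(\HH^*(LBG),\odot,\Delta)$ is a BV algebra \cite[Corollary 9.3]{KM}.

The Pontryagin algebra $A=H_*(G)$ is symmetric, with a trace $tr$ of degree $d$. Write $HH^*(A)=HH^*(A,A)$, graded by total degree. The dual $HH_*(A)^\vee$ of Hochschild homology is a free $HH^*(A)$-module on $tr$, so Connes' operator induces a BV operator $\Delta_0$ on $HH^*(A)$. The overall sign of a BV operator does not matter, since the automorphism $a\mapsto(-1)^{|a|}a$ reverses it. Both constructions send products of groups to tensor products of BV algebras, by the K\"unneth isomorphisms (see \cite{LZ} for the Hochschild side).

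\begin{thm}\label{main}
Let $G$ be a non-trivial compact connected Lie group. Consider $\HH^*(LBG;\F_p)$ and $HH^*(H_*(G;\F_p))$.
\begin{enumerate}
\item Let $p\geq5$. They are isomorphic as graded algebras if and only if they are isomorphic as BV algebras, if and only if $G$ has no $p$-torsion.
\item Let $p=3$. They are isomorphic as graded algebras if and only if they are isomorphic as Gerstenhaber algebras, if and only if $G\cong K\times PU(3)^m$ with $m\geq0$ and $K$ without $3$-torsion. They are isomorphic as BV algebras if and only if, in addition, $K\neq1$.
\item Let $p=2$ and let $H^*(BG;\F_2)$ be polynomial. They are always isomorphic as Gerstenhaber algebras. They are isomorphic as BV algebras if and only if $G$ has a non-trivial direct factor without $2$-torsion.
\end{enumerate}
\end{thm}

Let $(\cH,\Delta)$ be a unital BV algebra, and let $u\in\cH^0$ be invertible with $\Delta u=0$. The \emph{twist} $\cH_u$ is the algebra $\cH$ with the operator $a\mapsto u^{-1}\Delta(ua)$. This operator differs from $\Delta$ by the derivation $u^{-1}\{u,-\}$. So $\cH_u$ is a BV algebra with the same bracket as $\cH$. Its unit is in the image of its BV operator if and only if $u\in\im\Delta$.

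Burghelea--Fiedorowicz \cite{BF} and Goodwillie \cite{Go} gave an isomorphism $H^*(LBG)\cong HH_*(S_*(G))^\vee$ under which $\Delta$ is dual to Connes' operator. In particular $H^*(LBG)$ is a module over $HH^*(S_*(G))$. We need the following form of \cite[Theorem 1.3]{GW}, which is proved in Section~\ref{sec:chains}.

\begin{prop}\label{chains}
The algebra $\HH^*(LBG)$ has a unit $\I$, and $f\mapsto f\cdot\I$ is an isomorphism of graded algebras $HH^*(S_*(G))\to\HH^*(LBG)$. This algebra is the direct sum of a subalgebra $H^*(BG)$ and a nilpotent ideal.
\end{prop}

Let $s:BG\to LBG$ be the inclusion of the constant loops. Let $e(\g)\in H^d(BG)$ be the mod $p$ Euler class of the adjoint representation.

\begin{lem}\label{euler}
We have $s^*\Delta=0$ and $s^*\I=\pm e(\g)$. Hence $\I\in\im\Delta$ implies $e(\g)=0$. In turn, $e(\g)=0$ implies $\g^E\neq0$ for every elementary abelian $p$-subgroup $E$.
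\end{lem}

\begin{proof}
The circle acts trivially on constant loops, so $s^*\Delta=0$. Let $\theta$ be the image of $1$ under the equivariant Gysin map of $i:\{1\}\to G$. Then $pr_1^*\theta\cup pr_2^*b$ is the Gysin image of $b$ under $i\times id$, which is a section of $\mu$. Therefore $\theta\odot b=\pm b$. Thus $\I=\pm\theta$, and $s^*\theta=e(\g)$. Finally, if $\g^E=0$, the restriction of $e(\g)$ to $BE$ is a product of non-zero linear forms in the polynomial generators.
\end{proof}

We shall use two classical theorems. A subgroup is \emph{toral} if it lies in a torus. Let $\V_G$ be the variety of $H^{even}(BG)\otimes\Kb$, or of $H^*(BG)\otimes\Kb$ if $p=2$. For an elementary abelian $p$-subgroup $E$ we have $\V_E=E\otimes\Kb$, and we put $W_G(E)=N_G(E)/C_G(E)$.

\smallskip
\noindent(B) (Borel \cite{Bo}) The group $G$ has no $p$-torsion if and only if all its elementary abelian $p$-subgroups are toral. In that case $H^*(BG)$ is polynomial on generators of even degree.

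\smallskip
\noindent(Q) (Quillen \cite{Qu}) The irreducible components of $\V_G$ are the images of the finite maps $\V_E\to\V_G$ with $E$ maximal, one for each conjugacy class. If $O$ is the coordinate ring of the component of $E$, the finite extension $O\subset\Kb[\V_E]^{W_G(E)}$ is purely inseparable on fraction fields.

\smallskip
Fix a maximal torus $T$, with Weyl group $W$ and cocharacter lattice $Y$. We identify $V=Y/pY$ with $\{t\in T:t^p=1\}$. For a subgroup $F\subset V$, let $W_F$ be its pointwise stabilizer. Let $W_F^0$ be the Weyl group of the system of roots that are trivial on $F$. This is the root system of $C_G(F)$, and $\pi_0C_G(F)\cong W_F/W_F^0$. We also recall Minkowski's lemma: an integer matrix of finite order which is the identity modulo some $n\geq3$ is the identity.

\section{A closed formula modulo 2}\label{sec:formula}

Let $X$ be any simply connected space with $H^*(X;\F_2)=R=\F_2[y_1,\dots,y_N]$. The BV algebra $\HH^*(LX)$ is defined in this generality in \cite{KM}. Put
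\[
q_i=Sq_1y_i=Sq^{|y_i|-1}y_i\in R.
\]
For $I\subset\{1,\dots,N\}$, write $I^c$ for the complement, $q_I=\prod_{i\in I}q_i$, and similarly for other indexed families. In particular $\partial_I$ is the product of the partial derivatives $\partial_i$ for $i\in I$. Let
\[
\cP=\F_2[v_1,\dots,v_N]\otimes\Lambda(\xi_1,\dots,\xi_N),\qquad
\Delta_0=\sum_i\frac{\partial^2}{\partial v_i\,\partial\xi_i},
\]
with $|v_i|=|y_i|$ and $|\xi_i|=1-|y_i|$. The algebra $H_*(\Omega X)$ is exterior, and $\cP$ is the BV algebra $HH^*(H_*(\Omega X))$ \cite[Theorem 12.3]{KM}.

\begin{thm}\label{formula}
The element
\[
u=\sum_I(\partial_Iq_I)(v_1,\dots,v_N)\,\xi_I\in\cP^0
\]
satisfies $u^2=1$ and $\Delta_0u=0$, and $\HH^*(LX;\F_2)\cong\cP_u$ as BV algebras. In particular $\HH^*(LX;\F_2)\cong HH^*(H_*(\Omega X))$ as Gerstenhaber algebras.
\end{thm}

We write the cup product by juxtaposition and put $x_i=\Delta y_i$ and $\omega=x_1\cdots x_N$. The following facts are taken from \cite[Section 3, Theorems 5.4 and 5.5]{KM}.
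\begin{enumerate}
\item[(a)] The $x_I$ form an $R$-basis of $H^*(LX)$. The operator $\Delta$ is a derivation of the cup product, $\Delta x_i=0$ and $x_i^2=\Delta q_i$.
\item[(b)] The product $\odot$ is $R$-bilinear, and $x_i(a\odot b)=(x_ia)\odot b+a\odot(x_ib)$. We have $\omega\odot1=1$ and $\omega\odot\omega=\I$.
\item[(c)] We have $x_I\odot x_J=\omega\odot x_{I\cap J}$ if $I\cup J=\{1,\dots,N\}$, and $x_I\odot x_J=0$ otherwise.
\end{enumerate}

\begin{lem}\label{unit}
Let $\delta_I=\det(\partial_jq_i)_{i,j\in I}$. Then $\I=\sum_I\delta_Ix_{I^c}$.
\end{lem}

\begin{proof}
The right hand side $e$ is the determinant of the matrix $\operatorname{diag}(x_i)+(\partial_jq_i)$. By (a), this matrix kills the column $(x_j)$. So $x_je=0$ for all $j$, by Cramer's rule. By (b), the map $b\mapsto e\odot b$ then commutes with multiplication by $R$ and by each $x_j$. By (b) and (c), it sends $1$ to $1$. Hence it is the identity.
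\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
In $\HH^*(LX)$, define
\[
\xi_i=\omega\odot x_{\{i\}^c},\qquad v_i=y_i\I+q_i\xi_i .
\]
Products of these elements are always taken with $\odot$. By (b) and (c), $\xi_i\odot\xi_i=0$, so we obtain an algebra map $\cP\to\HH^*(LX)$. Also $\xi_J\odot x_I$ equals $x_{I\setminus J}$ if $J\subset I$, and $0$ otherwise. In particular $x_I=\xi_{I^c}\odot\omega$.

For $f\in R$, Taylor's formula gives $f(v)=\sum_Jq_J(\partial_Jf)\xi_J$. Therefore
\begin{equation}\label{taylor}
f(v)\odot x_I=\sum_{J\subset I}q_J(\partial_Jf)\,x_{I\setminus J}.
\end{equation}
This is $fx_I$ plus terms with smaller index sets. Since $\omega$ is invertible for $\odot$, the map $\cP\to\HH^*(LX)$ is bijective.

Put $c_i(n)=y_i^nx_i+ny_i^{n-1}q_i$. By (a), and because $n(n-1)$ is even,
\[
\Delta c_i(n)=ny_i^{n-1}(x_i^2+\Delta q_i)=0,\qquad \Delta(y_i^n)=n\,c_i(n-1).
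\]
For $f=\prod y_i^{n_i}$, the right hand side of \eqref{taylor} is the cup product $\prod_{i\notin I}y_i^{n_i}\prod_{i\in I}c_i(n_i)$. The Leibniz rule gives
\[
\Delta(f(v)\odot x_I)=\sum_{i\notin I}(\partial_if)(v)\odot x_{I\cup\{i\}}.
\]
This says that $\Delta(a\odot\omega)=\Delta_0(a)\odot\omega$ for all $a\in\cP$. As $\omega\odot\omega=\I$, we get $\Delta a=\omega\odot\Delta_0(\omega\odot a)$. Taking $a=\I$ shows that $\Delta_0\omega=0$.

It remains to prove that $\omega=u$. Multiplying the formula of Lemma~\ref{unit} by $\omega$ gives $\omega=\sum_I\delta_I\xi_I$. By Taylor's formula, the coefficient in $R$ of $\xi_I$ in $u$ is
\[
\sum_{J\subset I}q_J\,\partial_I(q_{I\setminus J})
=\Big[\partial_I\prod_{i\in I}\big(q_i(y)+q_i(y')\big)\Big]_{y'=y},
\]
where $\partial_I$ acts on the variables $y$ only. Each of the $|I|$ factors vanishes at $y'=y$, so each must be differentiated exactly once. The result is the permanent of $(\partial_jq_i)_{i,j\in I}$, which is $\delta_I$ modulo $2$.
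\end{proof}

\begin{ex}
Index the generators by their degrees. For $SO(3)$ we have $q_2=y_3$ and $q_3=y_2y_3$, so $u=1+v_2\xi_3$. For $G_2$ we have $q_4=y_7$, $q_6=y_4y_7$ and $q_7=y_6y_7$, so
\[
u=1+v_6\xi_7+v_7^2\xi_4\xi_6\xi_7 .
\]
These two elements encode the BV algebras of \cite[Theorems 5.13 and 5.14]{KM}. For $SO(n)$, Wu's formula supplies $q_i=\sum_{j<i}w_jw_{2i-1-j}$ in terms of Stiefel--Whitney classes.
\end{ex}

\section{Comparison with Hochschild cohomology modulo 2}

Together with Theorem~\ref{formula}, the next result proves part (3) of Theorem~\ref{main}.

\begin{thm}\label{two}
Let $G\neq1$ and $H^*(BG;\F_2)=\F_2[y_1,\dots,y_N]$. The following conditions are equivalent.
\begin{enumerate}
\item $\HH^*(LBG)\cong HH^*(H_*(G))$ as BV algebras.
\item $\I\in\im\Delta$.
\item The class $w_d(\g)=\det(\partial Sq_1y_i/\partial y_j)$ is zero.
\item $G$ has a non-trivial direct factor without $2$-torsion.
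\end{enumerate}
\end{thm}

\begin{proof}
The equality in (3) follows by applying $s^*$ to Lemma~\ref{unit} and using Lemma~\ref{euler}. We have $(1)\Rightarrow(2)$ because $\Delta_0(v_1\xi_1)=1$. Theorem~\ref{formula} and Proposition~\ref{moser} give $(2)\Rightarrow(1)$, and Lemma~\ref{euler} gives $(2)\Rightarrow(3)$.

$(4)\Rightarrow(2)$. Let $G=K\times H$ with $K\ne1$ without $2$-torsion. For $K$ all the $q_i$ vanish, so the unit of $\HH^*(LBK)$ is $\Delta b$ for some $b$. Then $\I=\Delta(b\otimes\I_H)$.

$(3)\Rightarrow(4)$. First note that an idempotent of $Y$ commuting with $W$ splits $G$ as a direct product. Indeed, it commutes with each rank one operator $1-s_\alpha=\alpha\otimes\alpha^\vee$. So $\alpha^\vee$ lies in one of the two summands and $\alpha$ vanishes on the other, and the root datum splits.

Suppose that some root $\alpha$ is trivial on $V=Y/2Y$. Then $\alpha$ takes even values on all coroots, so it is a long root in a component of type $C_n$, $n\geq1$. The long roots of this component are $\pm\alpha_1,\dots,\pm\alpha_n$, and all are divisible by $2$. The idempotent $\sum_i\frac12\alpha_i\otimes\alpha_i^\vee$ splits off a factor $Sp(n)$, which has no torsion.

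Assume now that no root is trivial on $V$, so that $T$ is the identity component of $C_G(V)$. Choose a maximal elementary abelian $2$-subgroup $E\supset V$. It normalizes $T$, and its image $\bar E$ in $W$ lies in $W_V$. For $w\in W_V$ we have $w^2\equiv1$ modulo $4$, hence $w^2=1$. Thus $W_V$ is abelian.

We claim that $\bar E$ is normal in $W$. The ring $H^*(BG)\otimes\Kb$ is a normal domain. By (Q), all maximal elementary abelian $2$-subgroups are conjugate to $E$, and $\V_E/W_G(E)\to\V_G$ is bijective. Take $x\in V\otimes\Kb$ with coordinates linearly independent over $\F_2$, and let $w\in W$. The points $x$ and $wx$ have the same image in $\V_G$, so $wx=nx$ for some $n\in N_G(E)$. By the choice of $x$, the element $n$ acts on $V$ as $w$ does. Therefore $n$ normalizes $V$ and $T$, and its image in $W$ lies in $wW_V$. This image and $W_V$ both normalize $\bar E$, which proves the claim.

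The operator $\prod_{w\in\bar E}(1+w)/2$ is thus an idempotent of $Y$ commuting with $W$. It gives $G=K\times H$, where $K$ has cocharacter lattice $Y^{\bar E}$. By (3) and Lemma~\ref{euler}, $\g^E=Y^{\bar E}\otimes\mathbb R$ is non-zero, so $K\neq1$.

By maximality, $E=E_K\times E_H$. The group $E_K$ centralizes the maximal torus of $K$, so it lies in that torus. Every elementary abelian $2$-subgroup of $K$ is conjugate into $E_K$ and is therefore toral. By (B), $K$ has no $2$-torsion.
\end{proof}

\begin{ex}
There is no BV isomorphism for $SO(n)$ with $n\geq3$, because the diagonal subgroup has finite centralizer. There is none for $Spin(7)$, $Spin(8)$, $Spin(9)$, $G_2$ or $F_4$, which are simple and have $2$-torsion and polynomial $H^*(BG)$. There is one for $SO(3)\times SU(2)$. So the diffeomorphic groups $SO(4)$ and $SO(3)\times SU(2)$ give isomorphic Gerstenhaber algebras and non-isomorphic BV algebras.
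\end{ex}

\section{Case $p$ odd: the obstruction}

In this section $p$ is odd and $r$ is the rank of $G$.

\begin{thm}\label{obstruction}
If $\HH^*(LBG)\cong HH^*(H_*(G))$ as graded algebras, then $G\cong K\times PU(3)^m$, where $K$ has no $p$-torsion and $m=0$ unless $p=3$.
\end{thm}

We first show that such an isomorphism puts an affine space of dimension $r$ inside $\V_G$, up to inseparability. We then show that torsion prevents this.

\begin{lem}\label{affine}
Under the hypothesis of Theorem~\ref{obstruction}, $\V_G$ has a closed subvariety whose coordinate ring $O$ satisfies
\[
\Kb[z_1^q,\dots,z_r^q]\subset O\subset\Kb[z_1,\dots,z_r]
\]
for some power $q$ of $p$.
\end{lem}

\begin{proof}
Let $B$ be the image of $H^*(G/T)\to H^*(G)$. It is also the image of the Chow ring of the complexification of $G$, and hence it is a Hopf subalgebra. By Kac \cite[Theorem 3]{Ka}, $H^*(G)$ is the tensor product of $B$ and an exterior algebra on $r$ generators of odd degree.

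The dual of the quotient $H^*(G)/\!/B$ is a Hopf subalgebra $\Lambda$ of $A=H_*(G)$. It has dimension $2^r$, and its primitives form an $r$-dimensional space in odd degrees. Their graded commutators are primitives of even degree, so they vanish. Thus $\Lambda$ is an exterior algebra and $\Ext_\Lambda(\K,\K)=\K[z_1,\dots,z_r]$.

For an inclusion of finite dimensional connected graded cocommutative Hopf algebras in characteristic $p$, every cohomology class of the subalgebra has a $p^n$-th power in the image of restriction, for some $n$ \cite[Theorem 4.13]{HS} (see also \cite{Wi}). Moreover $HH^*(A)=\Ext_A(\K,A^{ad})$ maps onto $\Ext_A(\K,\K)$, because $\K$ is a summand of the adjoint module. So the image of the algebra map
\[
\HH^*(LBG)\cong HH^*(A)\to\Ext_A(\K,\K)\to\K[z_1,\dots,z_r]
\]
contains all $z_i^q$ for large $q$. This map kills nilpotent elements. By Proposition~\ref{chains}, its image is therefore a quotient of $H^{even}(BG)$. Extending scalars gives $O$.
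\end{proof}

A \emph{pseudo-reflection} is a linear automorphism $h$ such that $h-1$ has rank one. The next lemma is Serre's argument \cite{Se}, with an inseparable extension allowed.

\begin{lem}\label{purity}
Let $\Gamma$ be a finite group of automorphisms of a finite dimensional $\Kb$-vector space $\V$. Suppose that $R=\Kb[\V]^\Gamma$ has a polynomial subalgebra $P$ containing all $q$-th powers of elements of $R$, for some power $q$ of $p$. Then the stabilizer of every point of $\V$ is generated by pseudo-reflections.
\end{lem}

\begin{proof}
Let $H$ be the stabilizer of $x$, and let $H'$ be the normal subgroup generated by its pseudo-reflections. Let $\cO$ be the completed local ring of $\V$ at $x$. Then $\cO^H$ is a completion of $R$. It is finite and purely inseparable over the corresponding completion $\hat P$ of $P$, which is a power series ring over $\Kb$.

If $h\in H$ lies in the inertia group of a prime $\mathfrak q\subset\cO$ of height at most one, then $\mathfrak q$ contains the linear forms in $(h-1)\V^\vee$. Hence $h-1$ has rank at most one and $h\in H'$. It follows that $\Spec\cO^{H'}\to\Spec\cO^H$ is a connected \'etale covering with group $H/H'$ outside a closed subset of codimension at least two.

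A finite purely inseparable extension does not change \'etale coverings \cite[IX.4.10]{SGA}. By purity of the branch locus \cite[X.3]{SGA}, the complement in $\Spec\hat P$ of a closed subset of codimension at least two is simply connected. Hence $H=H'$.
\end{proof}

In the next two lemmas we assume that $p\geq5$, or that $p=3$ and $G$ has no normal subgroup isomorphic to $PU(3)$. By Minkowski's lemma, $W$ acts faithfully on $V$.

\begin{lem}\label{reflections}
Let $F\subset V$. Every $w\in W_F$ which is a pseudo-reflection of $V$ belongs to $W_F^0$.
\end{lem}

\begin{proof}
The order of $w$ is prime to $p$ or equal to $p$. In the first case $Y^w$ has rank $\dim V^w=r-1$, so $w=s_\alpha$ for a root $\alpha$. Since $\alpha(\alpha^\vee)=2$, the coroot is non-zero in $V$. Hence $\alpha$ is trivial on $F$.

In the second case, $Y\otimes\Z_p$ is a sum of copies of the lattices $\Z_p$, $\Z_p[\zeta_p]$ and $\Z_p[\langle w\rangle]$ \cite[\S34B]{CR}. On their reductions modulo $p$, the rank of $w-1$ is $0$, $p-2$ and $p-1$. So $p=3$ and $Y^w$ has rank $r-2$.

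Thus $w$ lies in the Weyl group of a parabolic root subsystem of rank two, which must have type $A_2$ or $G_2$. We can write $w=s_\alpha s_\beta$, where $\alpha,\beta$ is a basis of a subsystem $A_2$, consisting of the long roots in the case of $G_2$. We claim that the associated subgroup of $G$ is $SU(3)$ rather than $PU(3)$.

For the long roots of $G_2$ this is classical. If the subsystem is an irreducible component, it is our hypothesis. Otherwise the subsystem is parabolic in a subsystem of type $A_3$, $B_3$ or $C_3$. The subgroup is then the image of a subgroup $SU(3)$ of $SU(4)$, $Spin(7)$ or $Sp(3)$ under an isogeny whose kernel is a $2$-group. This proves the claim.

Consequently $\alpha^\vee$ and $\beta^\vee$ are linearly independent in $V$. For $x\in F$ we have $s_\alpha x=s_\beta x$, that is, $\alpha(x)\alpha^\vee=\beta(x)\beta^\vee$. So both roots are trivial on $F$.
\end{proof}

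\begin{lem}\label{rank}
Let $E$ be a non-toral elementary abelian $p$-subgroup of $G$. Then $E$ has rank less than $r$, and $W_F\neq W_F^0$ for some $F\subset V$.
\end{lem}

\begin{proof}
Let $F$ be a maximal toral subgroup of $E$. We may assume that $F\subset V$. Every element of the identity component of $C_G(F)$ lies in a maximal torus containing $F$. So $E$ meets this component in $F$, and $E/F\neq1$ embeds in $W_F/W_F^0$.

The stabilizer in $W_F$ of a system of positive roots for $C_G(F)$ is a complement $\Gamma$ to $W_F^0$. By Lemma~\ref{reflections}, $\Gamma$ contains no pseudo-reflection of $V$. We show that
\[
\operatorname{codim}V^Q>n
\]
for every elementary abelian $p$-subgroup $Q\subset\Gamma$ of rank $n\geq1$. For $n=1$ this has just been said.

For $n>1$, let $Q_1$ be the kernel of a non-trivial character of $Q$ occurring in $Y\otimes\mathbb C$. The group $Q$ acts non-trivially on the saturated sublattice $Y^{Q_1}$. By Minkowski's lemma, it acts non-trivially on $Y^{Q_1}/p\subset V^{Q_1}$. Thus $V^Q$ is strictly smaller than $V^{Q_1}$, and induction applies.

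Now take for $Q$ the image of $E/F$ in $\Gamma$. Since $F\subset V^Q$, the rank of $E$ is at most $\dim V^Q+n<r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstruction}]
A normal subgroup $PU(3)$ is a direct factor, since its centre is trivial. So we can write $G=K\times PU(3)^m$, with $m=0$ if $p\geq5$, in such a way that Lemmas~\ref{reflections} and~\ref{rank} apply to $K$. In this proof $V$ and $W$ refer to $K$.

The group $PU(3)$ has $3$-rank two, as one sees from (Q) and \eqref{BPU} below. By Lemma~\ref{rank}, every elementary abelian $p$-subgroup of $G$ therefore has rank at most $r$. Those of rank $r$ are conjugate to $V\times E'$ with $E'\subset PU(3)^m$.

By (Q), the subvariety of Lemma~\ref{affine} is the component of such a subgroup $E=V\times E'$. No root of $K$ is trivial on $V$, so $W_G(E)=W\times W'$, where $W'$ acts faithfully on $E'$.

Let $R=\Kb[\V_E]^{W\times W'}$. By (Q), there is a power $q'$ of $p$ such that $f^{q'}$ lies in the fraction field of $O$ for every $f\in R$. As $f^{q'}$ is integral over $O$, it lies in $\Kb[z_1,\dots,z_r]$. Hence
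\[
f^{qq'}\in\Kb[z_1^q,\dots,z_r^q]\subset O\subset R,
\]
and Lemma~\ref{purity} applies to $R$.

For $F\subset V$, a general point of $(F\times E')\otimes\Kb$ has stabilizer $W_F\times1$. So $W_F$ is generated by pseudo-reflections, and $W_F=W_F^0$ by Lemma~\ref{reflections}. By Lemma~\ref{rank}, all elementary abelian $p$-subgroups of $K$ are toral. We conclude by (B).
\end{proof}

\section{The case of $PU(3)$}

\begin{thm}\label{formal}
The differential graded algebra $S_*(PU(3);\F_3)$ is formal.
\end{thm}

\begin{proof}
Put $G=PU(3)$ and $A=H_*(G)$. By \cite{BB}, $H^*(G)=\Lambda(x_1,x_3)\otimes\F_3[x_2]/(x_2^3)$, where subscripts are degrees. All cubes of positive degree vanish, so $A$ is primitively generated \cite[Proposition 4.20]{MM}. In particular it is generated in degrees at most $3$. By \cite{KMS},
\begin{equation}\label{BPU}
H^*(BG)=\F_3[y_2,y_8,y_{12}]\otimes\Lambda(y_3,y_7)/(y_2y_3,\ y_2y_7,\ y_2y_8+y_3y_7),
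\end{equation}
with $y_3=\pm\beta y_2$ and $y_7=\pm P^1y_3$.

Let $\sigma$ be complex conjugation. It inverts $\pi_1(G)$, so it acts by $-1$ on $y_2$, $y_3$ and $y_7$, and it fixes $y_3y_7$. It acts by $-1$ on $A_8$, because its fixed Lie algebra $\mathfrak{so}(3)$ has codimension $5$.

The circle $S^1=\{\operatorname{diag}(z,1,1)\}$ is stable under $\sigma$ and generates $\pi_1(G)$. Hence $H^*(BG)\to H^*(BS^1)$ is onto. In degrees at most $10$, its kernel has a basis with one element in each of the degrees $3,7,8,10$. The last element is $y_3y_7$.

Take a minimal free model $(T(U_0),\partial)$ of $S_*(S^1)$, and extend it to a relatively minimal free model $(T(U_0\oplus U_1),\partial)$ of $S_*(G)$ \cite{BL}. All choices can be made $\sigma$-equivariantly, as $2$ is invertible. The linear part of the differential computes the desuspended reduced homology of the classifying space. Since $H_*(BS^1)\to H_*(BG)$ is injective, $\partial$ is decomposable and $U_1\cong s^{-1}H_*(BG,BS^1)$.

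So $U_0$ has one generator in each odd degree, beginning with $b$ in degree $1$. The space $U_1$ has generators $e_2,e_6,e_7,e_9$, and others of degree at least $10$. Moreover $\sigma e_9=e_9$, and $b$ and $e_2$ are cycles.

Define an equivariant algebra map $\rho:T(U_0\oplus U_1)\to A$ by $\rho(b)=[b]$, $\rho(e_2)=[e_2]$, and $\rho=0$ on the other generators. We check that $\rho\partial=0$.

This holds on the subalgebra $M=T(U_0\oplus\F_3e_2)$ because $[b]^2=0$. The homology of $M$ is the free product of $H_*(S^1)$ and $T(e_2)$, so it is generated by $[b]$ and $[e_2]$. Hence $\rho$ sends each cycle of $M$ to its class in $A$. The elements $\partial e_6$ and $\partial e_7$ are decomposable of degree at most $6$, so they are cycles of $M$. Their classes in $A$ vanish, so $\rho$ kills them.

Next, $\rho(\partial e_9)$ is a $\sigma$-invariant element of $A_8$, so it is zero. For the remaining generators, $\rho\partial$ lands in $A_{\geq9}=0$.

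Finally, $M$ agrees with the whole model in degrees at most $5$, so $[b]$ and $[e_2]$ generate $A$. Therefore $\rho$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of parts (1) and (2) of Theorem~\ref{main}]
Let $K$ have no $p$-torsion. By (B) and \cite[Theorems 4.3 and 6.2]{KM}, the BV algebras $\HH^*(LBK)$ and $HH^*(H_*(K))$ are isomorphic. They are tensor products of $\operatorname{rank}K$ BV algebras of the form $\K[t]\otimes\Lambda(\xi)$ considered in Proposition~\ref{absorb}. With Theorem~\ref{obstruction}, this proves (1). It also reduces (2) to the case $G=K\times H$, with $H=PU(3)^m$ and $m\geq1$.

Put $A=H_*(H)$. By Theorem~\ref{formal}, $S_*(H)$ is connected to $A$ by quasi-isomorphisms of algebras. These preserve Hochschild cohomology, its action on Hochschild homology, and Connes' operator. By Proposition~\ref{chains}, $\I$ becomes a free generator of $HH_*(A)^\vee$ of the same degree as $tr$. So $\I=u\cdot tr$ for an invertible $u$ of degree $0$. The equality $\Delta\I=0$ gives $\Delta_0u=0$. Hence, as BV algebras,
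\[
\HH^*(LBG)\cong HH^*(H_*(K))\otimes HH^*(A)_u .
\]
Twisting preserves the bracket, so we obtain the isomorphism of Gerstenhaber algebras.

Suppose that $K\neq1$. Let $f$ be a Hochschild cocycle representing $u$. The pre-Lie identity gives $(f\circ f)\circ f=f\circ(f\circ f)$, since $f$ has even degree and $2$ is invertible. Hence $\{u,\{u,u\}\}=0$. Proposition~\ref{absorb} now removes the twist and gives the BV isomorphism.

Suppose that $K=1$. Consider the derivation of $A$ which multiplies by minus the degree in the first factor $H_*(PU(3))$. It acts on the top class by $-8=1$. A derivation $\theta$ of degree $0$ with $tr\circ\theta=tr$ forces $1\in\im\Delta_0$ \cite[Proposition 12.1]{KM}.

On the other hand, $\operatorname{diag}(1,\zeta_3,\zeta_3^2)$ and a cyclic permutation matrix generate a subgroup $(\Z/3)^2$ of $PU(3)$. Only scalar matrices commute with both of them. So $H$ has an elementary abelian subgroup fixing no non-zero vector of its Lie algebra. By Lemma~\ref{euler}, $\I\notin\im\Delta$, and the BV algebras are not isomorphic.
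\end{proof}

\begin{cor}
For $p$ odd, the algebra $S_*(G;\F_p)$ is formal if and only if $G\cong K\times PU(3)^m$, where $K$ has no $p$-torsion and $m=0$ unless $p=3$.
\end{cor}

\begin{proof}
Necessity follows from Proposition~\ref{chains} and Theorem~\ref{obstruction}. Sufficiency follows from Theorem~\ref{formal} and the formality of $S_*(K)$ \cite[Section 6]{KM}.
\end{proof}

\section{Chains on $G$ and the dual of the loop coproduct}\label{sec:chains}

\begin{proof}[Proof of Proposition~\ref{chains}]
As in \cite{GW}, the argument rests on equivariant Poincar\'e duality for $G$. We work in the derived category $\mathcal D$ of modules over $C=S_*(G)$, that is, of local systems of complexes on $BG$, with its tensor product over $\K$. Let $C^{ad}\in\mathcal D$ be the chains on $G$ with the conjugation action, and let $C'$ be its dual. Then $H^*(LBG)=\Hom^*_{\mathcal D}(\K,C')$.

A $C$-bimodule is a module over $S_*(G\times G)$, and the bimodule $C$ is induced from the trivial module of the diagonal subgroup. By adjunction,
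\[
HH^*(C)=\Hom^*_{\mathcal D}(\K,C^{ad}),\qquad HH_*(C)=H_*\big((C^{ad})_{hG}\big).
\]
The second identification underlies the isomorphism of \cite{BF,Go}.

A derived bimodule endomorphism of $C$ commutes with right multiplication. So if it corresponds to $f:\K\to C^{ad}$, its restriction to the diagonal is $\mu_*\circ(f\otimes1):C^{ad}\to C^{ad}$. In particular the product of $HH^*(C)$ is induced by $\mu_*$.

The fixed point $1\in G$ splits $C^{ad}$ as $\K\oplus\bar C$. This writes $HH^*(C)$ as the sum of $H^*(BG)$ and the ideal $\Hom^*_{\mathcal D}(\K,\bar C)$. The homology of $\bar C^{\otimes(d+1)}$ lies in degrees greater than $d$, and that of $C^{ad}$ lies in degrees at most $d$. So the multiplication $\bar C^{\otimes(d+1)}\to C^{ad}$ is zero in $\mathcal D$, and the ideal is nilpotent.

Since $C^{ad}$ has finite dimensional homology, giving $f$ is the same as giving its transpose $\lambda:C'\to\K$. By the description above, the action of $f$ on $b\in H^*(LBG)$ is
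\[
f\cdot b=(\lambda\otimes1)\mu^*b.
\]
Let $\tau:C'\to\K$ be the morphism of degree $-d$ given by truncation onto the top cohomology. The pairing $\tau(-\cup-)$ is a morphism of $\mathcal D$, and it is perfect by Poincar\'e duality. So $\lambda=\tau(a\cup-)$ for a unique $a\in H^{|f|+d}(LBG)$, and $f\mapsto a$ is bijective. The morphism $\tau\otimes1$ induces integration along the fibre of $pr_2$. Hence
\[
f\cdot b=pr_2^!(pr_1^*a\cup\mu^*b).
\]

Let $\chi$ be the inversion of $G$. The equivariant involution $(g,h)\mapsto(g^{-1},gh)$ exchanges $\mu$ and $pr_2$, and it turns $pr_1$ into $\chi\circ pr_1$. Therefore
\[
f\cdot b=\pm\mu^!(pr_1^*\chi^*a\cup pr_2^*b)=\pm(\chi^*a)\odot b,
\]
with signs independent of $b$.

We have found a linear bijection $f\mapsto a_f$ such that $f\cdot b=a_f\odot b$ for all $b$. It follows that $\I=a_1$ is a unit, that $a_f=f\cdot\I$, and that $a_{fg}=f\cdot a_g=a_f\odot a_g$.
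\end{proof}

\section{Twisted BV operators}

Square brackets denote graded commutators of operators, and elements act by left multiplication.

\begin{prop}\label{moser}
Let $(\cP,\Delta_0)$ be the BV algebra over $\F_2$ of Section~\ref{sec:formula}, and let $\mathfrak n=(\xi_1,\dots,\xi_N)$. If $u\in1+\mathfrak n$ has degree $0$ and lies in $\im\Delta_0$, then $\cP_u\cong\cP$ as BV algebras.
\end{prop}

\begin{proof}
Here $\partial_i$ means $\partial/\partial v_i$. Let $h=f(v)\xi_I$ be a monomial of degree $1$ with $|I|=n+1\geq2$. Put $w=1+\Delta_0h$ and
\[
D=\{h,-\}=\sum_{i\in I}f\xi_{I\setminus\{i\}}\partial_i+\sum_j(\partial_jf)\xi_I\frac{\partial}{\partial\xi_j}.
\]
Let $Q=f^2\xi_I\partial_I$ if $|I|=2$, and $Q=0$ otherwise. Consider the operator of degree $0$
\[
\Theta=1+[\Delta_0,h]+Q=w+D+Q .
\]
As $\Theta-1$ maps $\mathfrak n^j$ into $\mathfrak n^{j+n}$, the operator $\Theta$ is bijective and
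\begin{equation}\label{step}
\Theta u\equiv u+\Delta_0h\pmod{\mathfrak n^{n+1}}.
\end{equation}

The operator $\Theta$ commutes with $\Delta_0$. For the term $[\Delta_0,h]$ this follows from $\Delta_0^2=0$. For $I=\{i,j\}$ we have $[\Delta_0,Q]=f^2(\xi_j\partial_i+\xi_i\partial_j)\partial_i\partial_j$, which vanishes because $\partial_i^2=\partial_j^2=0$ modulo $2$.

Next, $\xi_I$ annihilates $w-1$ and all values of $D$ and $Q$. If $|I|\geq3$, then $Da\cdot Db=0$. If $I=\{i,j\}$, then
\[
Da\cdot Db=f^2\xi_I(\partial_ia\,\partial_jb+\partial_ja\,\partial_ib)=Q(ab)+aQb+bQa .
\]
In both cases, expanding gives $\Theta(a)\Theta(b)=w\,\Theta(ab)$. So $\varphi=w^{-1}\Theta$ is an algebra automorphism, and $\Theta(ua)=\Theta(u)\varphi(a)$. It follows that $\varphi$ is a BV isomorphism $\cP_u\to\cP_{\Theta u}$. Note that $\Theta u$ again satisfies the hypotheses on $u$.

Suppose that $u\in1+\mathfrak n^n$, and let $u_n$ be its component of length $n$ in the $\xi_i$. Since $\Delta_0$ lowers length by exactly one, $u_n$ is the image under $\Delta_0$ of a sum of monomials $h$ as above. Apply their operators $\Theta$ in succession. By \eqref{step}, this replaces $u$ by an element of $1+\mathfrak n^{n+1}$. As $\mathfrak n^{N+1}=0$, we reach $u=1$ after finitely many steps.
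\end{proof}

\begin{prop}\label{absorb}
Let $p$ be odd. Let $P=\K[t]\otimes\Lambda(\xi)$, with $|t|$ even and $|\xi|=1-|t|$, carry the BV operator $t^n\xi\mapsto nt^{n-1}$, $t^n\mapsto0$. Let $(\cH,\Delta)$ be a unital BV algebra. If $u\in\cH^0$ is invertible, $\Delta u=0$ and $\{u,\{u,u\}\}=0$, then $P\otimes\cH_u\cong P\otimes\cH$ as BV algebras.
\end{prop}

\begin{proof}
The idea is to substitute $ut$ for $t$. The operator $D=[\Delta,u]=\{u,-\}$ is an odd derivation with $[\Delta,D]=0$. Put $c=\frac12D(u)$, so that $c^2=0$ and $D(c)=0$. Applying $[\Delta,-]$ to $[D,u]=2c$ gives $[\Delta,c]=-D^2$.

Set $D_n=u^{n-1}D+(n-1)u^{n-2}c$. For $n\geq1$ we find
\begin{align*}
[\Delta,u^n]&=\sum_{i=0}^{n-1}u^{n-1-i}\circ D\circ u^i=nD_n,\\
[\Delta,D_n]&=(n-1)\big(D_{n-1}\circ D+(n-2)D_{n-2}\circ c-u^{n-2}D^2\big)=0 .
\end{align*}

For $a\in\cH$, the BV operator $\nabla$ of $P\otimes\cH$ satisfies $\nabla(t^na)=t^n\Delta a$ and $\nabla(t^n\xi a)=nt^{n-1}a-t^n\xi\Delta a$. Define a linear bijection $\Theta$ by
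\[
\Theta(t^n\xi a)=t^n\xi u^na\quad(n\geq0),\qquad
\Theta(t^{n-1}a)=t^{n-1}u^na-t^n\xi D_na\quad(n\geq1).
\]
The two commutator identities give
\begin{align*}
\nabla\Theta(t^n\xi a)&=nt^{n-1}u^na-t^n\xi(u^n\Delta a+nD_na)=\Theta\nabla(t^n\xi a),\\
\nabla\Theta(t^{n-1}a)&=t^{n-1}u^n\Delta a-t^n\xi D_n\Delta a=\Theta\nabla(t^{n-1}a).
\end{align*}

Since $D$ is a derivation and $\xi^2=0$, the formulas
\[
\varphi(a)=a-t\xi u^{-1}Da,\qquad\varphi(t)=tu-t^2\xi u^{-1}c,\qquad\varphi(\xi)=\xi u^{-1}
\]
define an algebra endomorphism of $P\otimes\cH$. Multiplying them out shows that $\varphi=u^{-1}\Theta$. So $\varphi$ is an automorphism and $\varphi\nabla=(u^{-1}\nabla u)\varphi$. The operator $u^{-1}\nabla u$ is the BV operator of $P\otimes\cH_u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGMV} K. Andersen, J. Grodal, J. M{\o}ller and A. Viruel, \emph{The classification of $p$-compact groups for $p$ odd}, Ann. of Math. \textbf{167} (2008), 95--210.

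\bibitem{BL} H. Baues and J.-M. Lemaire, \emph{Minimal models in homotopy theory}, Math. Ann. \textbf{225} (1977), 219--242.

\bibitem{BB} P. Baum and W. Browder, \emph{The cohomology of quotients of classical groups}, Topology \textbf{3} (1965), 305--336.

\bibitem{BO} M. B\"okstedt and I. Ottosen, \emph{Homotopy orbits of free loop spaces}, Fund. Math. \textbf{162} (1999), 251--275.

\bibitem{Bo} A. Borel, \emph{Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes}, T\^ohoku Math. J. \textbf{13} (1961), 216--240.

\bibitem{BF} D. Burghelea and Z. Fiedorowicz, \emph{Cyclic homology and algebraic $K$-theory of spaces II}, Topology \textbf{25} (1986), 303--317.

\bibitem{CS} M. Chas and D. Sullivan, \emph{String topology}, arXiv:math/9911159.

\bibitem{CM} D. Chataur and L. Menichi, \emph{String topology of classifying spaces}, J. Reine Angew. Math. \textbf{669} (2012), 1--45.

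\bibitem{CR} C. Curtis and I. Reiner, \emph{Methods of representation theory I}, Wiley, 1981.

\bibitem{FT} Y. F\'elix and J.-C. Thomas, \emph{Rational BV-algebra in string topology}, Bull. Soc. Math. France \textbf{136} (2008), 311--327.

\bibitem{Go} T. Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology \textbf{24} (1985), 187--215.

\bibitem{GL} J. Grodal and A. Lahtinen, \emph{String topology of finite groups of Lie type}, arXiv:2003.07852.

\bibitem{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{GW} K. Gruher and C. Westerland, \emph{String topology prospectra and Hochschild cohomology}, J. Topol. \textbf{1} (2008), 837--856.

\bibitem{HL} R. Hepworth and A. Lahtinen, \emph{On string topology of classifying spaces}, Adv. Math. \textbf{281} (2015), 394--507.

\bibitem{HS} M. Hopkins and J. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. \textbf{148} (1998), 1--49.

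\bibitem{Ka} V. Kac, \emph{Torsion in cohomology of compact Lie groups and Chow rings of reductive algebraic groups}, Invent. Math. \textbf{80} (1985), 69--79.

\bibitem{KMS} A. Kono, M. Mimura and N. Shimada, \emph{Cohomology of classifying spaces of certain associative $H$-spaces}, J. Math. Kyoto Univ. \textbf{15} (1975), 607--617.

\bibitem{KM} K. Kuribayashi and L. Menichi, \emph{The BV algebra in string topology of classifying spaces}, arXiv:1610.03970; revised version in Canad. J. Math. \textbf{71} (2019), 843--889.

\bibitem{LZ} J. Le and G. Zhou, \emph{On the Hochschild cohomology ring of tensor products of algebras}, J. Pure Appl. Algebra \textbf{218} (2014), 1463--1477.

\bibitem{Me} L. Menichi, \emph{String topology for spheres}, Comment. Math. Helv. \textbf{84} (2009), 135--157.

\bibitem{MM} J. Milnor and J. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

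\bibitem{Mo} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{Qu} D. Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. \textbf{94} (1971), 549--602.

\bibitem{Se} J.-P. Serre, \emph{Groupes finis d'automorphismes d'anneaux locaux r\'eguliers}, Colloque d'Alg\`ebre (Paris, 1967), Exp. 8.

\bibitem{Wi} C. Wilkerson, \emph{The cohomology algebras of finite dimensional Hopf algebras}, Trans. Amer. Math. Soc. \textbf{264} (1981), 137--150.

\end{thebibliography}
\end{document}
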